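\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp Uniqueness for the Order of a Fractional Diffusion Equation with Unknown Medium and Unknown Excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the order $\alpha\in(0,2)$ of a time-fractional diffusion equation from the flux at one boundary point, observed for a short time after the excitation has stopped. The medium, the initial value, the source and the boundary input are all unknown. Jin and Kian proved uniqueness under sign conditions on the excitation. We determine exactly what happens without such conditions: two distinct orders can produce the same nonzero flux if and only if both are rational and their denominators have a common factor. The result allows an unknown drift. We also show that only one ambiguous pair, $\{\frac12,\frac32\}$, survives for separated excitations of arbitrary sign in media without drift, and for excitations whose first nonzero time moment has a constant sign. The proofs use the poles of the Laplace transform of the flux on the Riemann surface of the logarithm.
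\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with a $C^2$ boundary and outward unit normal $\nu$. The boundary may have several components, so obstacles are allowed. Consider the operator
\begin{equation*}
\mathcal Au=-\sum_{i,j=1}^d\partial_{x_i}\big(a_{i,j}\partial_{x_j}u\big)+b\cdot\nabla u+cu .
\end{equation*}
Here the real matrix $a=(a_{i,j})\in C^1(\overline\Omega)$ is symmetric and positive definite on $\overline\Omega$, $b\in L^\infty(\Omega;\mathbb R^d)$, and $c\in L^\infty(\Omega)$ is nonnegative. Let $\rho\in C(\overline\Omega)$ be strictly positive and let $x_0\in\partial\Omega$. We call $\mathfrak m=(\Omega,x_0,a,b,c,\rho)$ a \emph{medium}. For $\alpha\in(0,2)$ we consider the problem
\begin{equation}\label{eq:ibvp}
\begin{cases}
\rho\,\partial_t^\alpha u+\mathcal Au=F&\text{in }\Omega\times(0,T),\\
u=g&\text{on }\partial\Omega\times(0,T),\\
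u=u_0\quad(\text{and }\partial_tu=0\text{ if }\alpha>1)&\text{in }\Omega\times\{0\},
\end{cases}
\end{equation}
where $\partial_t^1=\partial_t$ and, for $\alpha\ne1$, $\partial_t^\alpha$ is the Djrbashian--Caputo derivative
\[
\partial_t^\alpha u(t)=\frac1{\Gamma(\lceil\alpha\rceil-\alpha)}\int_0^t(t-t')^{\lceil\alpha\rceil-1-\alpha}u^{(\lceil\alpha\rceil)}(t')\dd t' .
\]
The excitation stops at a time $T_1\in(0,T)$:
\begin{equation}\label{eq:stop}
F(\cdot,t)=0,\quad g(\cdot,t)=0\qquad\text{for }t>T_1 .
\end{equation}
The order decides whether \eqref{eq:ibvp} describes subdiffusion, classical diffusion or diffusive waves \cite{MK}. The inverse problem is to find $\alpha$ from
\[
h(t)=\partial_\nu u(x_0,t),\qquad t\in(T-\delta,T),
\]
with $0<\delta<T-T_1$, when neither $\mathfrak m$ nor $(u_0,F,g)$ is known.

Hatano et al.\ \cite{HNWY} recovered the order from the behavior of the solution at small or large times. The problem above was posed by Jin and Kian \cite{JK}, for $b=0$ and smoother media. They proved that two configurations with the same flux have the same order in two cases. In the first, both initial values are nonzero and of constant sign. In the second, both initial values vanish, and for each configuration $\int_0^TF\dd t$ and $\int_0^Tg\dd t$ have a common constant sign and are not both zero. Yamamoto \cite{Y} allowed a drift, for interior observations and initial values of constant sign.

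Several later works relax the sign conditions. Ashurov and Yamamoto \cite{AY1,AY2} treat different self-adjoint operators and separated sources, with observations starting at $t=0$, provided that a leading asymptotic coefficient does not vanish. In \cite{AY2} they also allow an arbitrary unknown initial value when the operator and the spatial factor of the source are fixed and both orders are irrational. Tokmagambetov \cite{Tok} handles cancellation of the leading coefficients in a known configuration. Ashurov and Shamuratov \cite{AS} consider multi-term equations with different self-adjoint operators and no sign condition on the initial value. Arithmetic restrictions on the order also occur in inverse source problems \cite{JaK,LSY,Ja}.

These results lead to the question of whether every nonzero flux determines the order. Nonvanishing is certainly necessary, since the zero flux is compatible with all orders. We show that the answer is negative, and we find all the exceptions.

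\begin{defn}
A tuple $(\alpha,\mathfrak m,u_0,F,g)$ is \emph{admissible} if $\alpha\in(0,2)$, $\mathfrak m$ is a medium, \eqref{eq:stop} holds, and for some $r>\max(d,2)$ the real-valued data satisfy
\[
u_0\in L^r(\Omega),\qquad F\in L^1(0,T;L^{r/2}(\Omega)),\qquad g\in L^1(0,T;W^{2-2/r,r/2}(\partial\Omega)).
\]
\end{defn}

This class contains the admissible tuples of \cite{JK}. We extend $F$ and $g$ by zero and, following \cite{KY}, define solutions through the Laplace transform in time.

\begin{defn}
The \emph{solution} of \eqref{eq:ibvp} is the Laplace transformable $L^r(\Omega)$-valued distribution $u$, supported in $[0,\infty)$, whose transform belongs to $W^{2,r/2}(\Omega)$ for large $\Re s$ and satisfies
\begin{equation}\label{eq:lap}
(\rho s^\alpha+\mathcal A)\widehat u(s)=\rho s^{\alpha-1}u_0+\widehat F(s)\ \text{ in }\Omega,\qquad \widehat u(s)=\widehat g(s)\ \text{ on }\partial\Omega .
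\end{equation}
\end{defn}

The solutions in \cite{JK} are the restrictions of these to $(0,T)$. By Proposition \ref{prop:anal} below, $u$ exists and is unique, and $h$ is an analytic function on $(T_1,\infty)$.

We always write a rational order as $p/q$ in lowest terms. Two distinct orders are called \emph{resonant} if they are both rational, $\alpha_k=p_k/q_k$, and $\gcd(q_1,q_2)>1$. For two admissible tuples $(\alpha_k,\mathfrak m_k,u_0^k,F_k,g_k)$ with fluxes $h_k$, $k=1,2$, we consider the condition
\begin{equation}\label{eq:same}
h_1(t)=h_2(t),\qquad t\in(T-\delta,T).
\end{equation}
The notation $h\not\equiv0$ refers to the interval $(T-\delta,T)$, or equivalently to $(T_1,\infty)$. Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[\rm(i)] If two admissible tuples satisfy \eqref{eq:same} and $h_1\not\equiv0$, then either $\alpha_1=\alpha_2$, or $\alpha_1$ and $\alpha_2$ are resonant.
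\item[\rm(ii)] Let $\alpha_1,\alpha_2\in(0,2)$ be resonant and let $\mathfrak m_1,\mathfrak m_2$ be any media. Then there are sources $F_k\in C_c^\infty(0,T_1;C(\overline{\Omega_k}))$, each a sum of two terms of the form $\sigma(t)f(x)$, such that, with $u_0^k=0$ and $g_k=0$, we have $h_1(t)=h_2(t)$ for all $t>0$ and $h_1(t)\neq0$ for all $t>T_1$.
\end{itemize}
\end{theorem}

Thus the orders that are determined by every nonzero flux they produce are exactly the irrational ones and $\alpha=1$. In particular, a nonzero flux always distinguishes classical from anomalous diffusion. It also distinguishes $\frac12$ from $\frac13$, but not always $\frac13$ from $\frac23$, even in a known medium.

The second result concerns excitations with some structure. Let $W(t)$ solve the stationary problem
\begin{equation}\label{eq:W}
\mathcal AW(t)=F(t)\ \text{ in }\Omega,\qquad W(t)=g(t)\ \text{ on }\partial\Omega .
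\end{equation}
By \cite[Theorem 9.15]{GT} and Sobolev embedding, $W\in L^1(0,T_1;C(\overline\Omega))$. We define the \emph{moments} of the excitation by
\[
M_0=u_0,\qquad M_n=\int_0^{T_1}t^{n-1}W(t)\dd t,\quad n\ge1 .
\]

\begin{theorem}\label{thm:struct}
Let two admissible tuples satisfy \eqref{eq:same} and one of the following conditions.
\begin{itemize}
\item[\rm(i)] For $k=1,2$, there is a first nonzero moment $M^k_{n_k}$, and it has a constant sign.
\item[\rm(ii)] $h_1\not\equiv0$ and, for $k=1,2$, $b_k=0$ and $(F_k,g_k)=\sigma_k(t)(f_k(x),g_k^0(x))$ with $\sigma_k\in L^1(0,T_1)$. Moreover, either $u_0^1=0$ and $u_0^2=0$, or $d\max(\alpha_1,\alpha_2)<2$.
\item[\rm(iii)] $h_1\not\equiv0$, and $F_k=0$, $g_k=0$ for $k=1,2$.
\end{itemize}
Then $\alpha_1=\alpha_2$ or $\{\alpha_1,\alpha_2\}=\{\frac12,\frac32\}$. The second alternative is impossible under {\rm(iii)}, and under {\rm(i)} if $n_1=n_2$.
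\end{theorem}

By the maximum principle, the theorem of \cite{JK} is contained in the cases $n_1=n_2=0$ and $n_1=n_2=1$ of (i). Conditions (ii) and (iii) involve no sign and no leading coefficient. Condition (ii) allows arbitrary initial values in addition to a separated source for all orders if $d=1$, and for subdiffusion if $d=2$. For $b=0$, case (iii) is a boundary flux counterpart of the single-term case of \cite{AS}. The pair $\{\frac12,\frac32\}$ does occur under (i) and (ii); see Example \ref{ex:half}. We are not aware of an earlier classification of the ambiguous pairs of orders, for either general or separated sources.

The proof of Theorem \ref{thm:main}(i) locates the poles of the Laplace transform of the flux on all sheets of the logarithm. Singularities of the Laplace transform and irrationality of the order were used for inverse source problems with late data by Janno and Kian \cite{JaK} and Janno \cite{Ja}. Part (ii) rests on the factorization that is classically used to reduce equations of rational order to integer order \cite{MR}. Theorem \ref{thm:struct}(i) carries the expansion and Hopf lemma argument of \cite{JK} one term further, much as \cite{AY1} uses a second term at $t=0$. Theorem \ref{thm:struct}(ii) needs a rigidity property of meromorphic functions with poles on a ray, Proposition \ref{prop:rigid}.

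Section \ref{sec:prelim} collects properties of the direct problem. Theorems \ref{thm:main} and \ref{thm:struct} are proved in Sections \ref{sec:main} and \ref{sec:struct}, and Section \ref{sec:ex} contains explicit examples. The letter $C$ denotes constants that may vary from line to line, and $\mathbb N=\{1,2,\dots\}$.

\section{Preliminary properties}\label{sec:prelim}

\subsection{The resolvent}
Fix an admissible tuple. Let $A=\rho^{-1}\mathcal A$ act in the complex space $L^r(\Omega)$, with domain $D(A)=W^{2,r}(\Omega)\cap W_0^{1,r}(\Omega)\subset C^1(\overline\Omega)$. It has a compact inverse \cite[Theorem 9.15]{GT}. By elliptic regularity, its eigenvalues do not depend on the Lebesgue exponent. We use three classical facts.

First, by Agmon's estimate \cite{Ag}, \cite[Theorem 8.2]{DHP}, for each $\varepsilon>0$ the operator $z+A$ is invertible when $|\arg z|\le\pi-\varepsilon$ and $|z|$ is large, and then
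\begin{equation}\label{eq:agmon}
|z|\,\|(z+A)^{-1}f\|_{L^r}+\|(z+A)^{-1}f\|_{W^{2,r}}\le C_\varepsilon\|f\|_{L^r}.
\end{equation}

Second, let $K$ be a compact operator on a Hilbert space whose singular values are $n$-summable for an integer $n\geq2$. By Carleman's inequality \cite[Section XI.9]{DS}, the regularized determinant $\Delta(z)=\det_n(I+zK)$ and the function $\Delta(z)(I+zK)^{-1}$ are entire of finite order, and $\Delta(0)=1$.

Third, put $\ell v=\partial_\nu v(x_0)$. If $f\in L^r(\Omega)$ is nonnegative and nonzero, then $A^{-1}f>0$ in $\Omega$ and $\ell A^{-1}f<0$. This is the strong maximum principle and the Hopf lemma for strong solutions; see \cite[Theorems 9.1, 9.6 and the proof of Lemma 3.4]{GT}. By iteration,
\begin{equation}\label{eq:hopf}
\ell A^{-j}f\ne0\quad\text{for all }j\in\mathbb N,\ \text{ if $f\neq0$ has a constant sign.}
\end{equation}

The medium enters the flux through the function
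\[
L(z)=\ell(z+A)^{-1}.
\]
It is meromorphic on $\mathbb C$ with values in the dual of $L^r(\Omega)$, and its poles are negatives of eigenvalues of $A$. We put $\theta=\frac12+\frac d{2r}<1$.

\begin{lemma}\label{lem:res}
\begin{itemize}
\item[\rm(i)] Every eigenvalue of $A$ has a positive real part.
\item[\rm(ii)] $\|L(z)\|\le C_\varepsilon|z|^{\theta-1}$ for $|\arg z|\le\pi-\varepsilon$ and $|z|$ large.
\item[\rm(iii)] There is a scalar entire function $\Delta\not\equiv0$ of finite order such that $\Delta L$ is entire of finite order.
\item[\rm(iv)] If $f\in L^r(\Omega)$ and $L(\cdot)f$ has no pole, then $L(\cdot)f\equiv0$.
\item[\rm(v)] If $b=0$, the poles of $L$ are simple and negative, the number of them in $|z|\le\xi$ is $O(\xi^{d/2})$, and $\|L(z)\|\le C(1+|z|)^J(1+|\Im z|^{-1})$ for some $J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Av=\lambda v$ with $\Re\lambda\le0$. The function $|v|^2\in W^{2,r}(\Omega)$ vanishes on $\partial\Omega$, and
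\[
(\mathcal A-c)|v|^2=2(\rho\Re\lambda-c)|v|^2-2a\nabla v\cdot\nabla\overline v\le0 .
\]
Hence $v=0$ by \cite[Theorem 9.1]{GT}.

(ii) Combine \eqref{eq:agmon} with the Gagliardo--Nirenberg inequality $\|\nabla v\|_{L^\infty}\le C\|v\|_{W^{2,r}}^\theta\|v\|_{L^r}^{1-\theta}$.

(iii) The inverse $K=A^{-1}$ extends to a bounded map from $L^2(\Omega)$ to $H^2(\Omega)$. So its $j$th singular value on $L^2(\Omega)$ is $O(j^{-2/d})$, and Carleman's inequality applies. Elliptic regularity and Sobolev embedding give $J$ such that $K^J:L^2(\Omega)\to W^{2,r}(\Omega)$ is bounded. The claim now follows from
\begin{equation}\label{eq:iter}
L(z)=\sum_{j=0}^{J-1}(-z)^j\ell A^{-j-1}+(-z)^J\ell K^J\,K(I+zK)^{-1}.
\end{equation}

(iv) The function $L(\cdot)f$ is entire, and by (iii) it has finite order. By (ii) it is bounded outside any sector around the negative axis. The Phragm\'en--Lindel\"of principle in a sufficiently thin such sector shows that it is bounded on $\mathbb C$. It is therefore constant, and the constant is zero by (ii).

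(v) If $b=0$, then $K$ is self-adjoint and positive in $L^2(\Omega;\rho\dd x)$. In that space $K(I+zK)^{-1}=(z+A)^{-1}$ has simple poles and norm at most $|\Im z|^{-1}$. We conclude by \eqref{eq:iter} and the bound on the singular values.
\end{proof}

\subsection{Analyticity of solutions of problem \eqref{eq:ibvp}}
The excitation enters through the entire $L^r(\Omega)$-valued function
\begin{equation}\label{eq:Phi}
\Phi(s)=u_0-s\widehat W(s)=\sum_{n\geq 0}s^n\Phi_n,\qquad \Phi_0=M_0,\quad \Phi_n=\frac{(-1)^n}{(n-1)!}M_n\quad(n\geq1).
\end{equation}
It satisfies
\begin{equation}\label{eq:PW}
\|\Phi(s)\|_{L^r}\le C(1+|s|)e^{T_1\max(0,-\Re s)} .
\end{equation}
Writing $s=e^\zeta$, we define
\begin{equation}\label{eq:H}
H(\zeta)=e^{\alpha\zeta}L(e^{\alpha\zeta})\Phi(e^\zeta).
\end{equation}
This function is meromorphic on $\mathbb C$ and tends to zero uniformly as $\Re\zeta\to-\infty$. If $\zeta$ is a pole of $H$, then $-e^{\alpha\zeta}$ is an eigenvalue of $A$.

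Fix $\vartheta\in(\frac\pi2,\min(\pi,\frac\pi\alpha))$ and a large $\xi_0$. Let $\mathcal C$ be the boundary of the region $\{|s|>\xi_0,\ |\arg s|<\vartheta\}$, oriented upwards.

\begin{proposition}\label{prop:anal}
Problem \eqref{eq:ibvp} has a unique solution. On $(T_1,\infty)$ it is an analytic function with values in $C^1(\overline\Omega)$, and
\begin{equation}\label{eq:h}
h(t)=\frac1{2\pi\ii}\int_{\mathcal C}e^{st}H(\log s)\frac{\dd s}s,\qquad t>T_1 .
\end{equation}
Moreover, $s^{-1}H(\log s)$ is the Laplace transform of a distribution that is supported in $[0,\infty)$ and equals $h$ on $(T_1,\infty)$.
\end{proposition}

\begin{proof}
For large $\Re s$, \eqref{eq:lap} is equivalent to
\[
\widehat u(s)=\widehat W(s)+V(s),\qquad V(s)=s^{\alpha-1}(s^\alpha+A)^{-1}\Phi(s).
\]
By \eqref{eq:agmon} and \eqref{eq:PW}, $V$ is holomorphic on and to the right of $\mathcal C$, and there
\[
\|V(s)\|_{W^{2,r}}\le C|s|^2e^{T_1\max(0,-\Re s)}.
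\]
Thus $V$ is the Laplace transform of a $W^{2,r}(\Omega)$-valued distribution $v$ supported in $[0,\infty)$, and $u=W+v$ is the unique solution.

The inversion integral of $s^{-4}V(s)$ over a vertical line converges absolutely. For $t>T_1$ the bound above allows us to move the line to $\mathcal C$. Differentiating four times, we get
\[
u(t)=v(t)=\frac1{2\pi\ii}\int_{\mathcal C}e^{st}V(s)\dd s,\qquad t>T_1 .
\]
This integral converges in $W^{2,r}(\Omega)$, locally uniformly for $|\arg(t-T_1)|<\vartheta-\frac\pi2$, which proves analyticity. Applying $\ell$ gives \eqref{eq:h}. The distribution in the last assertion is $\ell v$.
\end{proof}

\subsection{The flux and the function $H$}

\begin{proposition}\label{prop:entire}
\begin{itemize}
\item[\rm(i)] If \eqref{eq:same} holds, then there is an entire function $P$ such that
\begin{equation}\label{eq:key}
H_1(\zeta)-H_2(\zeta)=P(e^\zeta),\qquad\zeta\in\mathbb C .
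\end{equation}
In particular, $H_1$ and $H_2$ have the same poles.
\item[\rm(ii)] If $\alpha$ is rational and $H$ is entire and $2\pi\ii$-periodic, then $h\equiv0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By analyticity, $h_1=h_2$ on $(T_1,\infty)$. Hence $s^{-1}(H_1-H_2)(\log s)$ is the Laplace transform of a distribution supported in $[0,T_1]$, and so extends to an entire function. This gives \eqref{eq:key} for large real $\zeta$, and then on $\mathbb C$ by meromorphic continuation.

(ii) Since $H\to0$ as $\Re\zeta\to-\infty$, we have $H(\zeta)=P(e^\zeta)$ with $P$ entire and $P(0)=0$. Let $\alpha=p/q$. Then $P(y^q)=y^pL(y^p)\Phi(y^q)$, so $P$ has finite order by Lemma \ref{lem:res}(iii).

The equation $\alpha|\arg s|=\pi$, with $|\arg s|\le\pi$, defines at most two rays. They lie in the open left half-plane, because $\alpha<2$. Outside arbitrarily thin sectors around these rays, Lemma \ref{lem:res}(ii) and \eqref{eq:PW} give
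\[
|P(s)|\le C|s|^3e^{T_1\max(0,-\Re s)},\qquad|s|\ge1 .
\]
The Phragm\'en--Lindel\"of principle, applied to $s^{-3}e^{T_1s}P(s)$, extends this bound to the thin sectors. For $t>T_1$ we can therefore close the contour in \eqref{eq:h} to the left. Since $P(s)/s$ is entire, $h(t)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We begin with three lemmas. For $\beta>0$, we say that $H$ has a \emph{$\beta$-progression} if there is $\zeta_0\in\mathbb C$ such that $\zeta_0+2\pi\ii j/\beta$ is a pole of $H$ for all sufficiently large integers $j$.

\begin{lemma}\label{lem:div}
If $H$ has a $\beta$-progression, then $\alpha/\beta\in\mathbb N$.
\end{lemma}

\begin{proof}
Put $\eta=e^{2\pi\ii\alpha/\beta}$ and $\mu=-e^{\alpha\zeta_0}$. For all large $j$, $\mu\eta^j$ is an eigenvalue of $A$. Only finitely many eigenvalues have modulus $|\mu|$. By Lemma \ref{lem:res}(i), $\Re(\mu\eta^j)$ is therefore bounded below by a positive constant for large $j$. If $\eta\ne1$, this is impossible, since the partial sums of $\sum_j\eta^j$ are bounded. Hence $\eta=1$.
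\end{proof}

\begin{lemma}\label{lem:prog}
Let $h\not\equiv0$. If $\alpha$ is irrational, or if $F=0$ and $g=0$, then $H$ has an $\alpha$-progression.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $H\not\equiv0$. So $L(\cdot)\Phi(s)\not\equiv0$ for some $s$, and by Lemma \ref{lem:res}(iv) this function has a pole $-\lambda\neq0$. Let $n\ge1$ be the largest order of the pole of $L(\cdot)\Phi(s)$ at $-\lambda$, as $s$ ranges over $\mathbb C$. The function $(z+\lambda)^nL(z)\Phi(s)$ is holomorphic in $(z,s)$ for $z$ near $-\lambda$. Its value $\gamma(s)$ at $z=-\lambda$ is an entire function that does not vanish identically.

Choose $\zeta_0$ with $e^{\alpha\zeta_0}=-\lambda$ and put $\zeta_j=\zeta_0+2\pi\ii j/\alpha$. By \eqref{eq:H},
\[
\lim_{\zeta\to\zeta_j}(e^{\alpha\zeta}+\lambda)^nH(\zeta)=-\lambda\gamma(e^{\zeta_j}),
\]
so $\zeta_j$ is a pole whenever $\gamma(e^{\zeta_j})\ne0$. If $\alpha$ is irrational, the points $e^{\zeta_j}$ are distinct and lie on one circle. Only finitely many of them can then be zeros of $\gamma$. If $F=0$ and $g=0$, then $\Phi$ and $\gamma$ are constant, and all $\zeta_j$ are poles.
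\end{proof}

\begin{lemma}\label{lem:indep}
The functionals $\ell A^{-j}$, $j\in\mathbb N$, are linearly independent on $C_c^\infty(\Omega;\mathbb R)$.
\end{lemma}

\begin{proof}
A nontrivial linear relation extends by density to $L^r(\Omega)$. Every power of $A^{-1}$ has dense range, so we may cancel a power of $A^{-1}$ and write the relation as $\ell A^{-1}=\sum_{j=2}^Jc_j\ell A^{-j}$. Then $\ell v=\sum_{j=2}^Jc_j\ell A^{1-j}v$ for $v\in D(A)$, and the right-hand side is continuous in the $L^r$ norm. Since $\ell$ vanishes on the dense subspace $C_c^\infty(\Omega)$, it vanishes on $D(A)$. This contradicts \eqref{eq:hopf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Proposition \ref{prop:entire}(i), $H_1$ and $H_2$ have the same poles. Suppose first that one of the orders, say $\alpha_1$, is irrational. By Lemma \ref{lem:prog}, $H_1$ has an $\alpha_1$-progression, and hence so does $H_2$. Lemma \ref{lem:div} gives $\alpha_2/\alpha_1\in\mathbb N$. Then $\alpha_2$ is irrational too, and exchanging the indices gives $\alpha_1/\alpha_2\in\mathbb N$. Thus $\alpha_1=\alpha_2$.

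It remains to exclude distinct orders $\alpha_k=p_k/q_k$ with $\gcd(q_1,q_2)=1$. We may assume that $\alpha_1\ne1$. By \eqref{eq:H}, $H_k$ has period $2\pi\ii q_k$. By \eqref{eq:key}, $H_1$ has both periods $2\pi\ii q_1$ and $2\pi\ii q_2$, and so it has period $2\pi\ii$. If $H_1$ had a pole, it would have a $1$-progression. Lemma \ref{lem:div} would then give $\alpha_1\in\mathbb N$, which is false. So $H_1$ is entire, and Proposition \ref{prop:entire}(ii) gives $h_1\equiv0$, a contradiction.
\end{proof}

For $\varphi\in C_c^\infty(0,T_1)$ and $\beta\geq0$, let $D^\beta\varphi$ be the Riemann--Liouville derivative. It is the smooth function with Laplace transform $s^\beta\widehat\varphi(s)$. If $\beta$ is not an integer, then
\begin{equation}\label{eq:tail}
D^\beta\varphi(t)=\frac1{\Gamma(-\beta)}\int_0^{T_1}(t-t')^{-\beta-1}\varphi(t')\dd t',\qquad t>T_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
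Consider any medium, an order $\alpha=p/q$, an index $j_*\in\{1,\dots,q-1\}$ and a real $\varphi\in C_c^\infty(0,T_1)$. We first construct a source whose flux is $D^{j_*\alpha}\varphi$. By Lemma \ref{lem:indep}, there is a real $f\in C_c^\infty(\Omega)$ such that the functions $v_j=(-A)^{-j-1}f$, $0\le j\le q-1$, satisfy $\ell v_{j_*}=1$ and $\ell v_j=0$ for $j\ne j_*$. Since $Av_0=-f$ and $Av_j=-v_{j-1}$ for $j\geq1$,
\[
(z+A)\sum_{j=0}^{q-1}z^jv_j=z^qv_{q-1}-f .
\]
Take $z=s^\alpha$, so that $z^q=s^p$, and multiply by $\widehat\varphi(s)$. This shows that, for $u_0=0$ and $g=0$,
\begin{equation}\label{eq:constr}
F=\rho\big(\varphi^{(p)}(t)v_{q-1}-\varphi(t)f\big)\quad\text{produces}\quad u=\sum_{j=0}^{q-1}D^{j\alpha}\varphi(t)\,v_j .
\end{equation}
The flux of this solution is $D^{j_*\alpha}\varphi(t)$ for all $t>0$.

Now let $N=\gcd(q_1,q_2)\ge2$. Since $p_k$ is invertible modulo $q_k$, there is $j_k\in\{1,\dots,q_k-1\}$ with $j_kp_k\equiv q_k/N\pmod{q_k}$. Thus $j_k\alpha_k=l_k+1/N$ with an integer $l_k\ge0$. Put $l=\max(l_1,l_2)$ and choose a nonzero $\psi\in C_c^\infty(0,T_1)$ with $\psi\ge0$. Apply the construction in $\mathfrak m_k$ with $\alpha=\alpha_k$, $j_*=j_k$ and $\varphi=\psi^{(l-l_k)}$. Both fluxes equal $D^{l+1/N}\psi$, which has no zero in $(T_1,\infty)$ by \eqref{eq:tail}.
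\end{proof}

\section{Proof of Theorem \ref{thm:struct}}\label{sec:struct}
We first prove the rigidity property needed for separated excitations. We write $\mathsf N$ and $\mathsf T$ for the integrated counting function of the poles and the Nevanlinna characteristic. From \cite{Hay} we use the elementary rules for $\mathsf T$, Jensen's inequality $\mathsf N(\xi,1/G)\le\mathsf T(\xi,G)+O(1)$, and the fact that $G$ is rational if $\mathsf T(\xi,G)=O(\log\xi)$.

A \emph{response function} is a function $R(z)=zL(z)f\not\equiv0$, where $f\in L^r(\Omega)$ is real and the medium has $b=0$. It satisfies $R(0)=0$ and $R(\overline z)=\overline{R(z)}$. By Lemma \ref{lem:res}, its poles are simple and form a nonempty set $-\Lambda$ with $\Lambda\subset(0,\infty)$, and
\begin{gather}
|R(z)|\le C_\varepsilon|z|^\theta\qquad(|z|\ge1,\ |\arg z|\le\pi-\varepsilon),\label{eq:R1}\\
\mathsf T(\xi,R)=\mathsf N(\xi,R)+O(\log\xi)=O(\xi^{d/2}).\label{eq:R2}
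\end{gather}
For \eqref{eq:R2}, we integrate the logarithm of the bound in Lemma \ref{lem:res}(v) over the circle $|z|=\xi$.

Given $\alpha=p/q$, put $\omega=e^{2\pi\ii/q}$ and
\[
R^{[j]}(z)=\frac1q\sum_{l=0}^{q-1}\omega^{-jl}R(\omega^lz),\qquad0\le j\le q-1 .
\]
These functions vanish at $0$ and have real Taylor coefficients there. They satisfy $R=\sum_jR^{[j]}$ and $R^{[j]}(\omega z)=\omega^jR^{[j]}(z)$. The poles of each $R^{[j]}$ are exactly the points $-\omega^l\lambda$ with $\lambda\in\Lambda$. They are simple, and
\begin{equation}\label{eq:resid}
\operatorname{Res}_{-\lambda}R^{[j]}=q^{-1}\operatorname{Res}_{-\lambda}R\ne0\qquad\text{for every }j .
\end{equation}

For a root of unity $\chi$, define $R^\chi(\zeta)=R^{[j]}(e^{\alpha\zeta})$ if $\chi=\omega^{jp}$, and $R^\chi=0$ if $\chi^q\ne1$. Then
\begin{equation}\label{eq:chi}
R(e^{\alpha\zeta})=\sum_\chi R^\chi(\zeta),\qquad R^\chi(\zeta+2\pi\ii)=\chi R^\chi(\zeta),
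\end{equation}
and $R^\chi\not\equiv0$ exactly when $\chi^q=1$.

\begin{proposition}\label{prop:rigid}
For $k=1,2$, let $R_k$ be a response function, and define $R_k^\chi$ using the order $\alpha_k=p_k/q_k\in(0,2)\setminus\{1\}$. Suppose that there is a meromorphic function $\mu\not\equiv0$ such that $R_1^\chi=\mu R_2^\chi$ for all $\chi\ne1$. Then $\alpha_1=\alpha_2$ or $\{\alpha_1,\alpha_2\}=\{\frac12,\frac32\}$.
\end{proposition}

\begin{proof}
The same components vanish on the two sides, so $q_1=q_2=:q$. If $q=2$, the conclusion holds. Suppose that $q\ge3$ and $\alpha_1<\alpha_2$; we derive a contradiction. Write $\alpha_2/\alpha_1=m/m'$ in lowest terms. Then $m\ge2$ and $m$ divides $p_2$, so $\gcd(m,q)=1$.

Put $R=R_1$. For $1\le j\le q-1$, the hypothesis shows that $(R^{[j]}/R^{[1]})(e^{\alpha_1\zeta})$ is a function of $e^{\alpha_2\zeta}$. It therefore has period $2\pi\ii/\alpha_2$. This shift multiplies $e^{\alpha_1\zeta}$ by the primitive $m$th root of unity $e^{2\pi\ii m'/m}$. Consequently
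\begin{equation}\label{eq:sym}
\frac{R^{[j]}}{R^{[1]}}(\eta z)=\frac{R^{[j]}}{R^{[1]}}(z)\qquad\text{whenever }\eta^m=1,\quad1\le j\le q-1 .
\end{equation}

\emph{Case 1: $(q,m)\ne(3,2)$.} Since $m$ and $q$ are coprime, $(m-1)(q-2)\ge3$. Consider
\[
G(z)=R(\omega z)-R(z)=\sum_{j=1}^{q-1}(\omega^j-1)R^{[j]}(z).
\]
Its poles are the simple poles $-\lambda$ and $-\omega^{-1}\lambda$, $\lambda\in\Lambda$. In particular, $G\not\equiv0$.

Let $\lambda\in\Lambda$ and $1\le l\le q-2$. At $-\omega^l\lambda$, the function $G$ is regular and $R^{[1]}$ has a pole, so $G/R^{[1]}$ vanishes. By \eqref{eq:sym}, this quotient also vanishes at $-\eta\omega^l\lambda$ whenever $\eta^m=1$. If $\eta\ne1$, then $\eta$ is not a $q$th root of unity, so $R^{[1]}$ is regular at that point. Hence $G(-\eta\omega^l\lambda)=0$. These $(m-1)(q-2)$ points are distinct, again by coprimality.

So $G$ has at least three zeros and exactly two poles on each circle $|z|=\lambda$, $\lambda\in\Lambda$. Jensen's inequality and \eqref{eq:R2} give
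\[
3\mathsf N(\xi,R)\le\mathsf T(\xi,G)+O(1)\le2\mathsf N(\xi,R)+O(\log\xi).
\]
It follows that $\mathsf T(\xi,G)=O(\log\xi)$. Thus $G$ is rational and $\Lambda$ is finite. By \eqref{eq:R1}, $G(z)=o(z)$ along the positive axis, so $G$ has no pole at infinity. Its degree is then $2\#\Lambda$, while it has at least $3\#\Lambda$ zeros. This is a contradiction.

\emph{Case 2: $(q,m)=(3,2)$.} On the sector $\Sigma=\{|\arg z|\le\pi/6\}$, consider
\[
\Psi(z)=R^{[1]}(z)R^{[1]}(-z)-R^{[2]}(z)R^{[2]}(-z).
\]
The factors $R^{[j]}(z)$ are regular on $\Sigma$. The only poles of $R^{[j]}(-z)$ on $\Sigma$ are the simple poles at $\lambda\in\Lambda$, and by \eqref{eq:resid} their residues do not depend on $j$. Also by \eqref{eq:resid}, $R^{[2]}/R^{[1]}$ equals $1$ at $-\lambda$. By \eqref{eq:sym} it equals $1$ at $\lambda$, so $R^{[1]}(\lambda)=R^{[2]}(\lambda)$. The poles of the two products therefore cancel, and $\Psi$ is holomorphic on $\Sigma$. It is real on the positive axis, and $\Psi(z)=O(|z|^2)$ near $0$.

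Next we bound $\Psi$ at infinity. By \eqref{eq:R1} and Lemma \ref{lem:res}(v),
\[
|\Psi(z)|\le C|z|^{J+2}(1+|\Im z|^{-1}),\qquad z\in\Sigma,\quad|z|\ge1 .
\]
The mean value inequality for $\log|\Psi|$, on unit discs centered near the positive axis, removes the last factor. Thus $\Psi$ has polynomial growth on $\Sigma$. On the two boundary rays, \eqref{eq:R1} gives $\Psi(z)=O(|z|^{2\theta})$. By the Phragm\'en--Lindel\"of principle, this bound holds throughout $\Sigma$.

Choose $\kappa\in(2\theta,2)$. By Cauchy's theorem for $z^{-\kappa-1}\Psi(z)$, the absolutely convergent integral
\[
I(\phi)=e^{-\ii\kappa\phi}\int_0^\infty\Psi(\xi e^{\ii\phi})\,\xi^{-\kappa-1}\dd\xi
\]
does not depend on $\phi\in[0,\pi/6]$. The value $I(0)$ is real. For $z=\xi e^{\ii\pi/6}$ we have $-z=\omega^2\overline z$, and hence $R^{[j]}(-z)=\omega^{2j}\overline{R^{[j]}(z)}$. On this ray, therefore,
\[
\Psi(z)=e^{-2\pi\ii/3}|R^{[1]}(z)|^2+e^{-\pi\ii/3}|R^{[2]}(z)|^2 .
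\]
It follows that
\[
\Im I(\tfrac\pi6)=-\int_0^\infty\Big[\sin\big(\tfrac{2\pi}3+\tfrac{\kappa\pi}6\big)|R^{[1]}(\xi e^{\ii\pi/6})|^2+\sin\big(\tfrac\pi3+\tfrac{\kappa\pi}6\big)|R^{[2]}(\xi e^{\ii\pi/6})|^2\Big]\frac{\dd\xi}{\xi^{\kappa+1}} .
\]
Both sines are positive, because $0<\kappa<2$. So $\Im I(\pi/6)<0$, which contradicts $I(\pi/6)=I(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
\emph{Condition} (i). We drop the index $k$, and let $n$ be the index of the first nonzero moment. For $\Re\zeta$ sufficiently negative, \eqref{eq:Phi} and \eqref{eq:H} give the absolutely convergent expansion
\[
H(\zeta)=\sum_{l\ge n}\sum_{j\ge1}(-1)^{j-1}(\ell A^{-j}\Phi_l)\,e^{(l+j\alpha)\zeta}.
\]
By \eqref{eq:hopf}, all terms with $l=n$ are nonzero. Collect equal exponents, and let $S$ be the set of noninteger exponents with a nonzero coefficient. By \eqref{eq:key}, $S$ is the same for both tuples. There are three possibilities.
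\begin{itemize}
\item If $\alpha=1$, then $S$ is empty.
\item If $\alpha\in\{\frac12,\frac32\}$, then $\min S=n+\alpha$ and $S\subset\min S+\mathbb Z$.
\item If $2\alpha\notin\mathbb N$, then $\min S=n+\alpha$, and the least element of $S\setminus(\min S+\mathbb Z)$ is $n+2\alpha$. Indeed, the exponents with $j=1$ lie in $\alpha+\mathbb Z$. Those with $j\ge2$ are at least $n+2\alpha$, with equality only for $(l,j)=(n,2)$. Finally, $n+2\alpha$ lies neither in $\mathbb Z$ nor in $\alpha+\mathbb Z$.
\end{itemize}
The set $S$ distinguishes these possibilities, and it determines $\alpha$ in the first and the third. In the second it gives $n_1+\alpha_1=n_2+\alpha_2$. This proves both assertions about (i).

\emph{Condition} (ii). Suppose that $\alpha_1\ne\alpha_2$. By Theorem \ref{thm:main}(i), both orders are rational and different from $1$. The solution of \eqref{eq:W} has the form $W_k(t)=\sigma_k(t)w_k$ with $w_k$ real. Put
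\[
\tau_k(s)=s\widehat\sigma_k(s),\qquad R_k(z)=zL_k(z)w_k,\qquad U_k(z)=zL_k(z)u_0^k .
\]
Each of $R_k$ and $U_k$ is either zero or a response function, and
\[
H_k(\zeta)=U_k(e^{\alpha_k\zeta})-\tau_k(e^\zeta)R_k(e^{\alpha_k\zeta})\not\equiv0 .
\]
By \eqref{eq:key}, $H_1-H_2$ is invariant under the shift $\zeta\mapsto\zeta+2\pi\ii$. Eigenfunctions of this shift with different eigenvalues are linearly independent. Hence \eqref{eq:chi} yields
\begin{equation}\label{eq:sys}
\tau_1(e^\zeta)R_1^\chi(\zeta)-\tau_2(e^\zeta)R_2^\chi(\zeta)=U_1^\chi(\zeta)-U_2^\chi(\zeta),\qquad\chi\ne1 .
\end{equation}
If both initial values vanish, then $\tau_k\not\equiv0$ and $R_k\not\equiv0$, and Proposition \ref{prop:rigid} applies with $\mu(\zeta)=\tau_2(e^\zeta)/\tau_1(e^\zeta)$.

Now let the initial values be arbitrary and $d\max(\alpha_1,\alpha_2)<2$. If $\sigma_k=0$, we take $w_k=0$. If $R_1\equiv R_2\equiv0$, Proposition \ref{prop:rigid} applies to $U_1$ and $U_2$ with $\mu=1$. So assume that $R_1\not\equiv0$, and hence $\sigma_1\ne0$. It suffices to show that $R_2\not\equiv0$ and that the families $(R_1^\chi)_{\chi\ne1}$ and $(R_2^\chi)_{\chi\ne1}$ are proportional over the field of meromorphic functions, since then Proposition \ref{prop:rigid} applies again.

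Suppose not. Then one equation of \eqref{eq:sys} (if $R_2\equiv0$), or Cramer's rule for two of them, expresses $\tau_1(e^\zeta)$ rationally in terms of the functions $R_k^\chi$ and $U_k^\chi$. In the variable $y=e^{\zeta/(q_1q_2)}$, these functions are meromorphic on $\mathbb C$. By \eqref{eq:R2}, their orders are at most $q_1q_2\alpha_kd/2<q_1q_2$. Thus $\tau_1(y^{q_1q_2})$ has order less than $q_1q_2$, and the entire function $\widehat\sigma_1$ has order less than $1$. As it is bounded on the imaginary axis, the Phragm\'en--Lindel\"of principle shows that it is constant. It tends to zero along the positive axis, so $\sigma_1=0$, a contradiction.

\emph{Condition} (iii). By Lemma \ref{lem:prog}, $H_k$ has an $\alpha_k$-progression for $k=1,2$. The two functions have the same poles. By Lemma \ref{lem:div}, both $\alpha_1/\alpha_2$ and $\alpha_2/\alpha_1$ are integers, so $\alpha_1=\alpha_2$.
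\end{proof}

\section{Examples and discussions}\label{sec:ex}
In both examples, $\psi\in C_c^\infty(0,T_1)$ is nonnegative and nonzero, and $u_0^k=0$, $g_k=0$. The first is an instance of \eqref{eq:constr} with two subdiffusive orders.

\begin{example}\label{ex:third}
Let $\Omega=(0,\pi)$, $\mathcal A=-\partial_x^2$, $\rho=1$, $x_0=0$, and $\alpha_k=k/3$ for $k=1,2$. Put
\[
w_1=\tfrac32\sin x-\tfrac3{10}\sin2x+\tfrac1{30}\sin3x,\qquad
w_2=\tfrac{13}{24}\sin x-\tfrac13\sin2x+\tfrac1{24}\sin3x .
\]
The sources $F_k=\psi^{(k)}w_k-\psi w_k^{(6)}$ produce the solutions
\[
u^k=\psi\,w_k^{(4)}+D^{\alpha_k}\psi\,w_k''+D^{2\alpha_k}\psi\,w_k .
\]
At $x=0$, the triple $(w_k',w_k''',w_k^{(5)})$ equals $(1,0,0)$ for $k=1$ and $(0,1,0)$ for $k=2$. Hence $h_1=h_2=-D^{2/3}\psi$ for all $t>0$. By Theorem \ref{thm:struct}(ii), no such example exists with a single separated term in each source.
\end{example}

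The second example shows that the exceptional pair in Theorem \ref{thm:struct} cannot be removed.

\begin{example}\label{ex:half}
Take any medium with $b=0$. Let $w>0$ be the first eigenfunction of $A$, with eigenvalue $\lambda$. Put
\[
\alpha_1=\tfrac32,\quad F_1=(\psi'''-\lambda^2\psi)\rho w,\qquad\qquad\alpha_2=\tfrac12,\quad F_2=(\psi''-\lambda^2\psi')\rho w .
\]
From $s^{2\alpha}-\lambda^2=(s^\alpha+\lambda)(s^\alpha-\lambda)$ we obtain
\[
u^1=(D^{3/2}\psi-\lambda\psi)w,\qquad u^2=(D^{3/2}\psi-\lambda\psi')w .
\]
The two solutions coincide on all of $\Omega\times(T_1,\infty)$. Their common flux has no zero there, by \eqref{eq:hopf} and \eqref{eq:tail}. Condition (ii) of Theorem \ref{thm:struct} holds, and so does condition (i), with $n_1=1$ and $n_2=2$.
\end{example}

The ambiguity in Theorem \ref{thm:main}(ii) is not caused by the use of a single sensor. Suppose that $\mathfrak m_1=\mathfrak m_2$ has a smooth boundary and smooth coefficients, and put $B=-\rho^{-1}\mathcal A$. By ellipticity, we can choose the normal derivatives of orders $0,\dots,2q-1$ of a function $v\in C^\infty(\overline\Omega)$ one after another so as to prescribe the Cauchy data of $v,Bv,\dots,B^{q-1}v$. We may thus arrange that the functions $v_j=B^{q-1-j}v$ vanish on $\partial\Omega$, with $\partial_\nu v_{j_*}=1$ and $\partial_\nu v_j=0$ for $j\ne j_*$ on all of $\partial\Omega$. With $f=B^qv$, formula \eqref{eq:constr} then gives, for every resonant pair, two solutions with the same nonzero flux on the whole of $\partial\Omega\times(0,\infty)$.

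Theorem \ref{thm:main} settles which pairs of orders can be confused in the full admissible class. For separated excitations two questions remain open. We do not know whether Theorem \ref{thm:struct}(ii) holds in the presence of a drift, or with arbitrary initial values when $d\max(\alpha_1,\alpha_2)\ge2$. In both situations, Theorem \ref{thm:main} confines any further exceptions to resonant pairs.

\end{document}
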